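\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}

\begin{document}

\title{Sequence Phase Detection Beyond the Gilbert--Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In adversarial phase detection, the position of a window in a long cyclic sequence must be recovered after a fraction $p$ of its symbols have been corrupted. The best rate known for this problem has been the Gilbert--Varshamov (GV) rate. We show that this rate is in general not the capacity. It is exceeded at every alphabet size and distance at which the Tsfasman--Vl\u{a}du\c{t}--Zink bound exceeds it, starting from 49 symbols. Over larger alphabets it is exceeded by explicit sequences with polynomial-time detection. For the binary alphabet, we show that the capacities of phase detection and of adversarial channel coding differ by $O(p\log\log(1/p))$. Their redundancies are therefore asymptotically equal as $p\to0$, although neither is known. As a by-product, nonlinear cyclic codes beat the GV bound exactly when unrestricted codes do.
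\end{abstract}

\section{Introduction}

A lighthouse flashes one colored light every second, following a long program that it repeats forever. A sailor whose clock has stopped watches $k$ flashes, finds them in her almanac, and reads off the time. On a foggy night she gets some of the colors wrong. The keeper owns a book of excellent error-correcting codes, and proposes to flash the codewords one after another. ``That will not do,'' says the sailor. ``I come on deck when I please. What I see is the end of one codeword and the beginning of the next, and I do not even know where the first one stops.''

This is the adversarial phase detection problem of Wang, Hu, and Shayevitz~\cite{WHS}, also known as the design of robust positioning sequences~\cite{BK}. It is shown in~\cite{WHS} that the keeper can always do as well as a random code. Can he make any use of a code that is better than random? In this paper we show that he can.

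\subsection{The Adversarial Model}

Let $\Sigma$ be an alphabet of size $q$. An $(n,k)$ \emph{scheme} is given by a cyclic sequence $x^n\in\Sigma^n$ with $n\ge k$. Its \emph{window} at \emph{phase} $i$ is $(x_i,\ldots,x_{i+k-1})$, and its \emph{minimum distance} is the least Hamming distance between the windows at two distinct phases. Minimum distance $d$ allows the phase to be recovered from fewer than $d/2$ errors.

Let $N_q(k,d)$ be the largest $n$ for which an $(n,k)$ scheme with minimum distance at least $d$ exists. Let $M_q(k,d)$ be the largest size of a code of length $k$ and minimum distance at least $d$. Define
\begin{align*}
C_q(\delta)&=\limsup_{k\to\infty}\tfrac1k\log_q N_q(k,\lfloor\delta k\rfloor+1),\\
R_q(\delta)&=\limsup_{k\to\infty}\tfrac1k\log_q M_q(k,\lfloor\delta k\rfloor+1),
\end{align*}
and let $R_q^{\rm lin}(\delta)$ be the analogue of $R_q(\delta)$ for linear codes. The capacity $C_{\rm ad}(p)$ of~\cite{WHS} is $C_2(2p)$. We write $\theta=1-1/q$ and $G_q(\delta)=1-h_q(\delta)$ for the GV rate, where $h_q$ is the $q$-ary entropy function and $h=h_2$. Unmarked logarithms are binary. For $0<\delta<\theta$,
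\begin{equation}\label{eq:known}
G_q(\delta)\le C_q(\delta)\le R_q(\delta).
\end{equation}
The upper bound holds because the windows form a code. The lower bound is proved for $q=2$ in~\cite{WHS} by the Lov\'asz local lemma, and that proof applies to every $q$.

Earlier constructions go back to the study of partial $m$-sequences by Kumar and Wei~\cite{KW}. Berkowitz and Kopparty~\cite{BK} obtained the first explicit schemes of constant rate and relative distance, using Reed--Solomon codes, Gray codes, and markers. Chee \emph{et al.}~\cite{CDKLW} increased the fraction of errors tolerated by that construction. For constant $d$ they also built binary schemes with redundancy within a constant factor of the optimum; see also~\cite{Wei,CLNV}. To the best of our knowledge, neither inequality in~\eqref{eq:known} had been improved for any fixed $q$ and $\delta$.

\subsection{Large Alphabets}

Let $A(q)$ be the Ihara constant, that is, the limit superior of the ratio of the number of rational points to the genus, over curves of growing genus defined over $\F_q$. The Tsfasman--Vl\u{a}du\c{t}--Zink (TVZ) bound~\cite{TVZ} states that $R_q^{\rm lin}(\delta)\ge1-\delta-1/A(q)$, and $A(q)=\sqrt q-1$ when $q$ is a square.

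In Section~\ref{sec:limit} we prove that $C_q(\delta)>G_q(\delta)$ whenever the TVZ bound exceeds $G_q(\delta)$. We also show that, when $q$ is a power of two and $\delta<1/2$, any linear code can be turned into a scheme at a cost of $2\delta$ bits per symbol. In Section~\ref{sec:explicit} we give explicit, efficiently detectable schemes above the GV bound.

Two obstacles have to be overcome: the block boundary is unknown, and a window that straddles two codewords is not a codeword. Above the GV bound, randomization alone removes neither, because the union bound no longer keeps a random word away from the code. Our sequences walk through a code by translations taken from a small set, and each block carries a short \emph{control word} naming the current translation. Two aligned windows that undergo the same translation differ by a codeword. All other pairs are separated with the help of the control word. Gray-ordered codewords and markers appear in~\cite{BK,CDKLW}, and the generator being added is recorded in the robust Gray codes of~\cite{CFGWY}, which are designed for random noise. Here we need to keep the full minimum distance of the code.

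\subsection{Binary Alphabet}

It is asked in~\cite{WHS} whether $C_{\rm ad}(p)$ admits upper bounds that are tighter than those for codes (for the latter, see~\cite{MRRW} and the recent improvements described in~\cite{GJL}). In Section~\ref{sec:binary} we convert an \emph{arbitrary} binary code into a scheme and obtain
\[
0\le R_2(2p)-C_{\rm ad}(p)=O\bigl(p\log\log(1/p)\bigr).
\]
Both redundancies are of order $p\log(1/p)$, so to first order in the high-rate regime the answer is negative. We do not prove that $C_q(\delta)=R_q(\delta)$, and we do not improve the binary GV bound.

In Section~\ref{sec:cyclic} we apply the synchronization step alone to cyclic codes, and answer a question of Niu, Xing, and Yuan~\cite{NXY}.

\section{Large Alphabets: Sequences from Linear Codes}

\subsection{Achievable Rates}\label{sec:limit}

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $0<\delta<\theta$, and $0<\zeta\le\delta/\theta$. Put $\delta'=(\delta-\theta\zeta)/(1-\zeta)$. Then
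\begin{equation}\label{eq:main}
C_q(\delta)\ge\min\Bigl\{(1-\zeta)\Bigl(1-\tfrac1{A(q)}\Bigr)-\delta,\ (1-\zeta)G_q(\delta')\Bigr\}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
If $1-\delta-1/A(q)>G_q(\delta)$, then
\[
C_q(\delta)>G_q(\delta).
\]
\end{corollary}

The hypothesis holds on a nonempty interval of $\delta$ for every square prime power $q\ge49$~\cite{TVZ}. More generally, it does so for every non-prime prime power $q\ge49$ other than $125$~\cite{BBGS}.

\begin{theorem}\label{thm:linear}
If $q$ is a power of two and $0<\delta<1/2$, then
\[
C_q(\delta)\ge R_q^{\rm lin}(\delta)-\frac{2\delta}{\log q}.
\]
\end{theorem}

All of our sequences have the same layout. They consist of \emph{rounds} of length $L\in\{2k,3k\}$, each made of \emph{blocks} of length $k$. A \emph{mask} $v\in\Sigma^L$ is added to every round. The \emph{class} of a phase is its residue modulo $L$.

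Consider a window that starts $j$ symbols into a block $X$, and let $X'$ be the next block. Before masking, this window is a rotation of the word that agrees with $X'$ in the first $j$ positions and with $X$ elsewhere. We call that word a \emph{splice}. Two windows of the same class have the same rotation and the same mask, so their distance equals that of their splices.

We need three lemmas. The first is a periodic form of an observation in~\cite{WHS}.

\begin{lemma}\label{lem:mask}
Let $\Sigma$ be an abelian group, let $L\ge2k$, and let $v$ be uniform on $\Sigma^{\Z_L}$. If $I$ and $I'$ are distinct cyclic intervals of the same length $j\le k$, then $v_I-v_{I'}$ is uniform on $\Sigma^j$.
\end{lemma}

\begin{IEEEproof}
Write $I'=I+\tau$ with $\tau\ne0$, and join $i$ to $i+\tau$ for each $i\in I$. A cycle in this multigraph would force a coset of $\langle\tau\rangle$ to lie inside $I$. This is impossible, since $\langle\tau\rangle$ has index at most $L/2$ and $I$ misses at least $L/2$ consecutive residues. The graph is thus a forest, and the differences along its edges are independent and uniform.
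\end{IEEEproof}

The second lemma lets us discard codewords and still walk through many of the rest. It combines the expansion of random Cayley graphs~\cite{AR} with the depth-first search argument of~\cite{BKS}. For a subset $E$ of an abelian group, an \emph{$E$-cycle} is a cyclic list of distinct elements in which each element minus its predecessor lies in $E$.

\begin{lemma}\label{lem:cycle}
Let $\Gamma$ be a finite abelian group and $0<\beta\le1$. There is a set $E\subseteq\Gamma$ of size $O(\beta^{-2}\log(4|\Gamma|))$ such that every $U\subseteq\Gamma$ with $|U|\ge\max\{\beta|\Gamma|,4\}$ contains an $E$-cycle of length at least $|U|/2$.
\end{lemma}

\begin{IEEEproof}
Put $\epsilon=\beta/10$ and draw $\lceil4\epsilon^{-2}\ln(4|\Gamma|)\rceil$ independent uniform elements of $\Gamma$. Apply Hoeffding's inequality to the real and imaginary parts of a nontrivial character. Its sample average has modulus at least $\epsilon$ with probability at most $1/|\Gamma|$. Fix a sample for which all these averages have modulus below $\epsilon$, and let $E$ be its set of values.

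Let $X,Y\subseteq\Gamma$ have densities $\mu_X,\mu_Y\ge\epsilon$. For $x$ uniform in $\Gamma$ and $e$ uniform in the sample, Fourier expansion and the Cauchy--Schwarz inequality give
\[
\Prob\{x\in X,\ x+e\in Y\}>\mu_X\mu_Y-\epsilon\sqrt{\mu_X\mu_Y}\ge0.
\]
So in the digraph with arcs $x\to x+e$, $e\in E$, there is an arc from any set of $u=\lceil|U|/10\rceil$ vertices to any other such set.

Run depth-first search on the subgraph induced by $U$. At all times the stack is a directed path, and no arc leads from a finished vertex to an unvisited one. Each step moves one vertex onto the stack or off it, so at some moment the finished and unvisited sets have equal size. That size is less than $u$. The stack then has at least $|U|-2(u-1)\ge2u$ vertices. An arc from its last $u$ vertices to its first $u$ vertices closes a cycle of length at least $|U|-4(u-1)\ge|U|/2$.
\end{IEEEproof}

The third lemma says that algebraic geometry codes have, on average, at most about as many codewords with prescribed zeros as a random code. The idea of averaging over divisor classes is due to Vl\u{a}du\c{t}~\cite{Vladut}. The facts about curves that we use are in~\cite[Chs.~1 and~5]{Stichtenoth}.

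\begin{lemma}\label{lem:ag}
Suppose that a curve of genus $g$ over $\F_q$ has $m\ge\max\{g,2\}$ rational points. Let $r,d\ge1$ satisfy $r+d\le m+1-g$. There is a random linear code $\Cc\subseteq\F_q^m$ that always has dimension $r$ and minimum distance at least $d$, and such that for every $Z\subseteq[m]$,
\begin{equation}\label{eq:zeros}
\Exp\,\bigl|\{w\in\Cc\setminus\{0\}:w|_Z=0\}\bigr|\le\ee^6m\,q^{r-|Z|}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $P_1,\ldots,P_m$ be the points, $H$ the class number, and $\Delta=m-d$. Choose one of the $H$ divisor classes of degree $\Delta$ uniformly, and represent it by a divisor $D$ whose support avoids the $P_i$. A nonzero $f\in\Lc(D)$ vanishes at no more than $\Delta$ of the points. By the Riemann--Roch theorem, evaluation therefore gives a code of distance at least $d$ and dimension at least $\Delta+1-g\ge r$. Let $\Cc$ be a uniformly random $r$-dimensional subcode. It contains each nonzero codeword with probability at most $q^{r-(\Delta+1-g)}$.

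The nonzero $f\in\Lc(D)$ that vanish on $Z$ correspond, $(q-1)$-to-one, to the effective divisors in the class of $D-\sum_{i\in Z}P_i$. This class is uniform among those of degree $j=\Delta-|Z|$. The expected number of such $f$ is thus $(q-1)B_j/H$, where $B_j$ counts the effective divisors of degree $j$. It remains to show that
\begin{equation}\label{eq:Bj}
(q-1)B_j/H\le\ee^6m\,q^{j+1-g},\qquad0\le j<m.
\end{equation}

The zeta function of the curve is
\[
\sum_{j\ge0}B_j\tau^j=\frac{\Lambda(\tau)}{(1-\tau)(1-q\tau)},\qquad\Lambda(\tau)=\prod_{i=1}^{2g}(1-\alpha_i\tau),
\]
where $|\alpha_i|=\sqrt q$ and $\Lambda(1/q)=Hq^{-g}$. Take $\tau=(1-1/m)/q$. Comparing factor by factor,
\[
\frac{\Lambda(\tau)}{\Lambda(1/q)}\le\Bigl(1+\frac1{m(\sqrt q-1)}\Bigr)^{2g}\le\ee^5.
\]
Moreover $\tau^{-j}\le\ee q^j$, $1-q\tau=1/m$, and $1-\tau\ge(q-1)/q$. Bounding the term $B_j\tau^j$ by the whole series gives~\eqref{eq:Bj}.
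\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Fix $R>0$ smaller than the right side of~\eqref{eq:main}; if there is no such $R$, there is nothing to prove. In particular $A(q)>1$.

\smallskip
{\it Parameters.} Choose $\delta_1\in(\delta',\theta)$ with $R<(1-\zeta)G_q(\delta_1)$. Then choose $\eta\in(0,\theta)$ with $(1-\zeta)\delta_1+\zeta\eta>\delta$. Take curves with $m\to\infty$ rational points and $m/g\to A(q)$, and set
\begin{gather*}
k=\lceil m/(1-\zeta)\rceil,\qquad s=k-m,\\
d=\lfloor\delta k\rfloor+1,\qquad r=\lfloor Rk\rfloor.
\end{gather*}
For large $k$, Lemma~\ref{lem:ag} applies, and
\begin{equation}\label{eq:params}
\delta_1m+\eta s\ge d,\qquad q^{r-mG_q(\delta_1)}=\ee^{-\Omega(k)}.
\end{equation}

\smallskip
{\it Code and labels.} Draw $\Cc$ from Lemma~\ref{lem:ag}. Fix $E\subseteq\F_q^r$ by Lemma~\ref{lem:cycle} with $\beta=1/2$, and regard it as a subset of $\Cc$ through a generator matrix. Its $O(k)$ elements are the \emph{labels}. Give each label $e$ a control word $u_e\in\F_q^s$, such that distinct control words are at distance at least $\eta s$. A random choice works because $\eta<\theta$. Also give it an independent uniform \emph{detour word} $z_e\in\F_q^m$.

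For $y\in\F_q^m$ and $S\subseteq[m]$, let $y_S$ be $y$ with the coordinates outside $S$ set to zero. We claim that with probability tending to one,
\begin{equation}\label{eq:detour}
\wt(w+y_S)>\delta_1m
\end{equation}
for every nonzero $w\in\Cc$, every prefix or suffix $S$ of $[m]$, and every $y$ of the form
\[
z_{e_1}-z_{e_2}\quad\text{or}\quad(z_{e_1}-e_1)-(z_{e_2}-e_2),\qquad e_1\ne e_2.
\]
There are $O(k^3)$ choices of $(S,y)$, and each $y$ is uniform given $\Cc$. Put
\[
\lambda=\frac{\delta_1}{(q-1)(1-\delta_1)}\in(0,1),\qquad\kappa=\lambda+\frac{1-\lambda}q.
\]
Then $\kappa\lambda^{-\delta_1}=q^{-G_q(\delta_1)}$. Each coordinate in $S$ contributes a factor $\kappa$ to the conditional mean of $\lambda^{\wt(w+y_S)}$. Hence
\begin{align*}
&\Exp\sum_{w\ne0}\lambda^{\wt(w+y_S)}\\
&\quad=\kappa^{|S|}\,\Exp\sum_{w\ne0}\prod_{i\notin S}\bigl(\lambda+(1-\lambda)\mathbf 1\{w_i=0\}\bigr)\\
&\quad\stackrel{(a)}{\le}\kappa^{|S|}\sum_{Z\subseteq S^c}\lambda^{|S^c|-|Z|}(1-\lambda)^{|Z|}\,\ee^6m\,q^{r-|Z|}\\
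&\quad=\ee^6m\,q^r\kappa^m,
\end{align*}
where in $(a)$ we expand the product and use~\eqref{eq:zeros}. By Markov's inequality, \eqref{eq:detour} fails for a given $(S,y)$ with probability at most $\ee^6m\,q^{r-mG_q(\delta_1)}$. The claim follows from~\eqref{eq:params}. Fix $\Cc$ and the $z_e$ accordingly.

\smallskip
{\it Sequence design.} Take an $E$-cycle in $\Cc$ and a mask $v\in\F_q^{3k}$, both to be chosen below. Each step $c\to c'=c+e$ of the cycle contributes a round with the three blocks
\[
(c,u_e),\qquad(c+z_e,u_e),\qquad(c',u_e).
\]
If the next step has label $e'$, the next block is $(c',u_{e'})$. According to the block in which a window starts, its splice has one of the forms
\begin{gather}
\bigl(c+(z_e)_S,\ u_e\bigr),\quad S\text{ a prefix},\label{eq:type1}\\
\bigl(c'+(z_e-e)_S,\ u_e\bigr),\quad S\text{ a suffix},\label{eq:type2}\\
\bigl(c',\ \text{a splice of }u_e\text{ and }u_{e'}\bigr).\label{eq:type3}
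\end{gather}
The form and the set $S$ depend only on the class.

\smallskip
{\it Windows of the same class.} Two such windows come from different steps $c_1\to c_1'$ and $c_2\to c_2'$, so $c_1\ne c_2$ and $c_1'\ne c_2'$. In case~\eqref{eq:type3}, their first $m$ coordinates differ by a nonzero codeword. The same is true in cases~\eqref{eq:type1} and~\eqref{eq:type2} if the two labels agree. If the labels differ, the control words contribute at least $\eta s$ to the distance. By~\eqref{eq:detour}, the first $m$ coordinates contribute more than $\delta_1m$. In all cases the distance is at least $d$.

\smallskip
{\it Windows of different classes.} Let $\Ac\subseteq\Sigma^m$ and $u\in\Sigma^s$. A word within distance less than $d$ of $\Ac\times\{u\}$ is within $\eta s$ of $u$ on its last $s$ coordinates, or within $\delta_1m$ of $\Ac$ on the others. The density of such words is therefore at most
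\begin{equation}\label{eq:nbhd}
\Prob\{\mathrm{Bin}(s,\theta)\le\eta s\}+|\Ac|\,q^{-mG_q(\delta_1)}.
\end{equation}
Let $\Wc_t$ be the set of unmasked windows of class $t$ that arise from \emph{all} triples $(c,e,e')\in\Cc\times E\times E$. By \eqref{eq:type1}--\eqref{eq:type3}, it is a rotation of a union of at most $|E|^2$ sets $\Ac\times\{u\}$, where each $\Ac$ is a translate of $\Cc$. By~\eqref{eq:params} and~\eqref{eq:nbhd}, the words within distance less than $d$ of $\Wc_t$ have density $\ee^{-\Omega(k)}$.

Now draw $v$ uniformly, and let $v^{(t)}$ be its window of class $t$. Call $c\in\Cc$ \emph{bad} if, for some $e,e'$ and some classes $t\ne t'$, the masked window of class $t$ arising from $(c,e,e')$ is within distance less than $d$ of $\Wc_{t'}+v^{(t')}$. By Lemma~\ref{lem:mask}, $v^{(t)}-v^{(t')}$ is uniform. So $c$ is bad with probability at most $|E|^2(3k)^2\ee^{-\Omega(k)}$, which tends to zero.

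Fix a mask for which at least half of the codewords are not bad. By Lemma~\ref{lem:cycle}, these codewords contain an $E$-cycle of length at least $q^r/4$, and we use this cycle. Any two windows of different classes are then at distance at least $d$.

\smallskip
{\it Rate.} The scheme has minimum distance at least $d$ and length $n\ge3kq^r/4$. Thus $C_q(\delta)\ge R$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:main}]
The function $G_q$ is strictly convex on $[0,\theta]$, and $G_q(\theta)=0$. Since $\delta=(1-\zeta)\delta'+\zeta\theta$,
\begin{equation}\label{eq:chord}
(1-\zeta)G_q(\delta')>G_q(\delta)
\end{equation}
for every admissible $\zeta$. By hypothesis, the first term in~\eqref{eq:main} also exceeds $G_q(\delta)$ when $\zeta$ is small.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:linear}]
Fix $\zeta\in(2\delta,1)$, and let $s=\lceil\zeta k\rceil$ and $d=\lfloor\delta k\rfloor+1$. View the symbols of $\F_q$ as bit vectors, and call the last bit of each of the last $s$ symbols a \emph{control bit}. Let $\Cc_0\subseteq\F_q^k$ be a linear code of distance at least $d$. Let $\Cc$ be its additive subgroup on which all control bits vanish, so that $|\Cc|\ge2^{-s}|\Cc_0|$. We may assume $|\Cc|\ge8$.

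Choose $E\subseteq\Cc$ by Lemma~\ref{lem:cycle} with $\beta=1/2$. Since $|E|=O(k)$ and $\delta/\zeta<1/2$, for large $k$ there are words $u_e$ that are supported on the control bits and are at pairwise distance at least $d$. A step $c\to c+e$ now contributes a round with two blocks,
\[
c+u_e,\qquad c+e+u_e.
\]

Consider two windows of the same class. If they start in a second block, erasing the control bits from their splices leaves two distinct codewords. If they start in a first block, then either their control bits form two distinct control words, or the labels agree and the splices differ by a nonzero codeword. Their distance is thus at least $d$.

The control bits of a word in $\Wc_t$ follow one of at most $|E|^2$ patterns. The words within distance less than $d$ of $\Wc_t$ therefore have density at most
\[
|E|^2\,\Prob\{\mathrm{Bin}(s,1/2)<d\}=\ee^{-\Omega(k)}.
\]
We choose the mask and the cycle as in the proof of Theorem~\ref{thm:main}, now with $L=2k$. This gives $n\ge2k|\Cc|/4\ge2^{-s}|\Cc_0|$. Letting $k\to\infty$ and then $\zeta\to2\delta$ completes the proof.
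\end{IEEEproof}

\begin{example}
Take $q=49$ and $\delta=1/2$. Then $G_q(\delta)=0.3245\ldots$, while Theorem~\ref{thm:main} with $\zeta=0.0089$ gives $C_q(\delta)\ge0.3259$. For $q=2^{16}$ and $\delta=0.1$ we have $G_q(\delta)=0.8706\ldots$, while Theorem~\ref{thm:linear} and the TVZ bound give $C_q(\delta)\ge0.8835$.
\end{example}

\begin{remark}
As $q\to\infty$, the GV rate falls short of the Singleton bound $1-\delta$ by $h(\delta)+o(1)$ bits per symbol. When $q$ runs through the powers of four, Theorem~\ref{thm:linear} reduces this gap to at most $2\delta+o(1)$ bits. This is smaller for every $\delta<1/2$, and is a vanishing fraction of $h(\delta)$ as $\delta\to0$.
\end{remark}

\subsection{A Low-Complexity Construction}\label{sec:explicit}

The cycles above are not explicit. If the control word occupies a separate track, no codeword has to be discarded, and a Gray code can serve as the cycle.

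\begin{theorem}\label{thm:explicit}
Fix prime powers $q,b$ and $0<\delta<1-1/b$. Let $k$ be large and $d=\lfloor\delta k\rfloor+1$. A linear code in $\F_q^k$ of dimension $r\ge1$ and distance at least $d$ yields a $(2kq^r,k)$ scheme over $\F_q\times\F_b$ with minimum distance at least $d$. Given a generator matrix, any symbol of the sequence can be computed deterministically in time polynomial in $k$. The phase can be recovered from fewer than $d/2$ errors in polynomial time, with one call to a decoder that corrects fewer than $d/2$ errors in the code.
\end{theorem}

\begin{corollary}\label{cor:explicit}
For every $\delta\in[1/4,1)$ there are an alphabet size $Q$ and a family of schemes of relative distance above $\delta$ whose limiting rate exceeds $G_Q(\delta)$, with polynomial-time construction and detection.
\end{corollary}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:explicit}]
Let $\pi$ be the characteristic of $\F_q$, and let $g_0,\ldots,g_{a-1}$ be a basis of the code over $\F_\pi$. Note that $a=O(k)$.

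\smallskip
{\it Sequence design.} For $i\in\Z_{q^r}$ with base-$\pi$ digits $i_0,\ldots,i_{a-1}$, put $i_a=0$ and
\[
c(i)=\sum_{l=0}^{a-1}(i_l-i_{l+1})g_l.
\]
This is an efficiently invertible bijection onto the code. It satisfies $c(i+1)-c(i)=g_{e(i)}$, where $e(i)$ is the least $l$ with $i_l\ne\pi-1$, or $a-1$ if there is none. Round $i$ has two blocks. Their first tracks are $c(i)$ and $c(i+1)$, and both second tracks are a control word $u_{e(i)}\in\F_b^k$. A mask $v\in\F_b^{2k}$ is added to the second track. We require that
\begin{enumerate}
\item distinct control words are at distance at least $d$, and
\item masked second-track windows of different classes are at distance at least $d$, whichever labels they involve.
\end{enumerate}
The second condition separates different classes. Windows of the same class are separated exactly as in the proof of Theorem~\ref{thm:linear}.

\smallskip
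{\it Finding the control words and the mask.} The requirements say that each of $O(k^6)$ vectors has weight at least $d$. Suppose first that the $(a+2)k$ symbols of the $u_e$ and $v$ are independent and uniform. By Lemma~\ref{lem:mask}, each of these vectors is uniform on $\F_b^k$, so its weight has mean $(1-1/b)k$ and $14$th central moment $O(k^7)$.

Each coordinate of such a vector depends on at most four symbols. The mean and this moment are therefore unchanged if the symbols are only $56$-wise independent, and each requirement then fails with probability $O(k^{-7})$. A $56$-wise independent sample space of polynomial size is given by the traces of the values of polynomials of degree below $56$ over a large enough extension of $\F_b$. It contains a valid choice, which we find by exhaustive search.

\smallskip
{\it Detection.} The detector compares the second track with the at most $2ka^2$ possible masked windows. By the second condition, all candidates within distance less than $d/2$ have the correct class. The detector then undoes the mask and the rotation. If the window starts in a second block, it decodes $c(i+1)$ from the first track. Otherwise it finds $e(i)$ using the first condition, subtracts the appropriate prefix of $g_{e(i)}$, and decodes $c(i)$. The index $i$ and the class determine the phase.
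\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:explicit}]
Let $q$ be a power of four. One-point codes on the Garcia--Stichtenoth tower attain the TVZ bound. They can be constructed, and decoded up to half their designed distance, in polynomial time~\cite{Shum,FengRao}. With $Q=bq$, Theorem~\ref{thm:explicit} gives $(1-\delta-1/(\sqrt q-1))\log q$ bits per symbol. As $q\to\infty$, the excess over $G_Q(\delta)\log Q$ tends to
\[
h(\delta)-(1-\delta)\log b.
\]
This is positive for $b=2$ when $1/4\le\delta<1/2$, and for $b=3$ when $\delta=1/2$. When $\delta>1/2$, let $b$ be the power of two with $1<b(1-\delta)\le2$. The limit is then at least $\delta\log(1/\delta)-(1-\delta)$. This function is strictly concave and vanishes at $1/2$ and $1$, so it is positive in between.
\end{IEEEproof}

\section{Binary Alphabet: Sequences from Arbitrary Codes}\label{sec:binary}

We now compare binary schemes with optimal binary codes, about whose structure we assume nothing.

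\begin{theorem}\label{thm:binary}
There is an absolute constant $K$ such that, whenever $k\ge2$ and $K\log k\le d\le k/K$,
\[
\frac{M_2(k,d)}{\bigl(K\log(k/d)\bigr)^d}\le N_2(k,d)\le M_2(k,d).
\]
\end{theorem}

\begin{corollary}\label{cor:binary}
As $p\to0$,
\[
0\le R_2(2p)-C_{\rm ad}(p)\le2p\log\log(1/p)+O(p),
\]
and consequently
\[
\lim_{p\to0}\frac{1-C_{\rm ad}(p)}{1-R_2(2p)}=1.
\]
\end{corollary}

A walk through a nonlinear code may need exponentially many different translations. A control word naming them would be about as long as the whole redundancy of the code. We recover this space by using it as a counter, which runs through a constant fraction of its values between two changes of the codeword. Most of its bits then contribute to the rate.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:binary}]
Only the lower bound needs proof. The estimates below hold when $K$ is large enough, which also forces $k$ to be large. Put
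\[
\lambda=\lceil\log(\ee k/d)\rceil,\qquad\rho=k-\log M_2(k,d).
\]
The GV bound and the estimate $\sum_{i\le d}\binom ki\le(\ee k/d)^d$ give $\rho\le d\lambda$.

\smallskip
{\it Fields.} Each block has four consecutive fields, all of length at least $8d$.
\begin{enumerate}
\item The \emph{data} field has length $m=k-8d\lambda-24d\ge k/2$. Shortening an optimal code gives a code $\Cc\subseteq\F_2^m$ of distance at least $d$ with $|\Cc|\ge2^{m-\rho}\ge2^{k/4}$.
\item The \emph{counter} field has length $\ell=8d\lambda$. The linear GV bound gives a linear code $\Dc\subseteq\F_2^\ell$ of distance at least $d$ with
\[
|\Dc|\ge2^\ell(8\ee\lambda)^{-d}\ge2^{4d\lambda}.
\]
Choose $E\subseteq\Dc$ by Lemma~\ref{lem:cycle} with $\beta=1/2$, so that $|E|=O(k)$.
\item The \emph{label} field has length $8d$. The GV bound gives at least $2^{3d}$ words of this length at pairwise distance at least $d$. Assign a different one, $w_e$, to each $e\in E\cup\{*\}$.
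\item The \emph{marker} field has length $16d$ and always holds the zero word.
\end{enumerate}

\smallskip
{\it Mask.} Rounds have two blocks. Draw $v\in\F_2^{2k}$ uniformly. Given a word for one of the fields, place it in that field of both blocks of a round and add the mask. Call the word \emph{bad} if there are distinct intervals $I,I'\subseteq\Z_{2k}$ of length $4d$ such that $I$ lies in a copy of that field, $I'$ lies in a marker field, and the masked word on $I$ is within distance less than $d$ of $v_{I'}$. Otherwise call it \emph{good}.

By Lemma~\ref{lem:mask} and Hoeffding's inequality, a fixed word is bad with probability at most $(2k)^2\ee^{-d/2}\le k^{-2}$. By the union bound and Markov's inequality, we can fix a mask for which the marker word, all the $w_e$, at least half of $\Cc$, and at least half of $\Dc$ are good.

\smallskip
{\it A cycle of states.} By Lemma~\ref{lem:cycle}, there is an $E$-cycle $u_0,\ldots,u_{T-1}$ of good counter words with $T\ge|\Dc|/4$. Apply the lemma also in the group $\F_2^m$, with $\beta=2^{-\rho-1}$. It gives a set $F\subseteq\F_2^m$ of size $O(k4^\rho)$ and an $F$-cycle $c_1,\ldots,c_J$ of good data words with $J\ge|\Cc|/4$. Since $\rho\le d\lambda$ and $d\ge K\log k$, we have $|F|\le T/4$.

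Consider the index sets
\[
I_0=\{0,\ldots,|F|-1\},\qquad I_1=\lfloor T/2\rfloor+I_0.
\]
Define a function $f$ on the corresponding counter words so that it maps each of $\{u_j:j\in I_0\}$ and $\{u_j:j\in I_1\}$ onto $F$. For $i\in[J]$, choose $j_i\in I_{i\bmod2}$ with $f(u_{j_i})=c_{i+1}-c_i$, where $c_{J+1}=c_1$. Put $j_0=j_J$.

A \emph{state} is a pair (data word, counter word). For $i=1,\ldots,J$ in turn, we visit the states
\[
(c_i,u_{j_{i-1}}),\ (c_i,u_{j_{i-1}+1}),\ \ldots,\ (c_i,u_{j_i}),
\]
with counter indices modulo $T$, stopping at the first arrival at $j_i$. We then move to $(c_{i+1},u_{j_i})$. This is a cycle of distinct states. For $i\ge2$ the counter passes from one of $I_0,I_1$ to the other, so at least $T/4$ states are visited. The cycle therefore has length at least $(J-1)T/4\ge|\Cc||\Dc|/128$. Its steps are of two kinds:
\begin{align*}
(c,u)&\to(c,u+e)&&\text{with label }e\in E,\\
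(c,u)&\to(c+f(u),u)&&\text{with label }*.
\end{align*}

\smallskip
{\it Sequence design.} A step $(c,u)\to(c',u')$ with label $e\in E\cup\{*\}$ contributes the masked round with blocks
\[
(c,u,w_e,0^{16d}),\qquad(c',u',w_e,0^{16d}).
\]

\smallskip
{\it Windows of the same class.} If the two windows start in a second block, each splice contains the whole end state of its step. Distinct states are at distance at least $d$.

Suppose instead that they start in a first block, and let $(c,u)\ne(\tilde c,\tilde u)$ be the initial states of their steps. Each splice contains its whole label word, so we may assume that the labels agree. If the common label is $*$ and $u\ne\tilde u$, the counter fields are unchanged during the step and are at distance at least $d$. In all remaining cases the two steps add the same vector. The splices then differ by $(c-\tilde c,u-\tilde u,0,0)$, which has weight at least $d$.

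\smallskip
{\it Windows of different classes.} The first window contains $16d$ marker positions, in at most two intervals. So it contains $8d$ consecutive positions of one marker field. The corresponding positions of the second window meet at most two fields, and hence include an interval $I$ of length $4d$ inside a single field. Let $I'$ be the matching interval in the first window. The classes differ, so $I\ne I'$ modulo $2k$. The field containing $I$ holds a good word, and thus the windows differ in at least $d$ of these positions.

\smallskip
{\it Rate.} The length of the sequence is
\[
n\ge\frac{2k|\Cc||\Dc|}{128}\ge2^{m+\ell-\rho}(8\ee\lambda)^{-d}=\frac{M_2(k,d)}{(2^{27}\ee\lambda)^d}.
\]
Since $\lambda=O(\log(k/d))$, the theorem follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:binary}]
Apply Theorem~\ref{thm:binary} with $d=\lfloor2pk\rfloor+1$ and let $k\to\infty$. This gives the first claim. The second follows from the Hamming bound $1-R_2(2p)\ge h(p)\ge p\log(1/p)$.
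\end{IEEEproof}

\begin{remark}
As $p\to0$, the Hamming and GV bounds place $(1-R_2(2p))/h(p)$ between $1$ and $2+o(1)$. By Corollary~\ref{cor:binary}, either constant can be improved for phase detection if and only if it can be improved for codes.
\end{remark}

\section{Cyclic Codes}\label{sec:cyclic}

Nonlinear cyclic codes are known to attain the GV bound~\cite{HLSY,NXY}, and to exceed it by a factor linear in the length~\cite{ZSG}. Those in which every codeword has $k$ distinct rotations are equivalent to sets of frequency hopping sequences. Niu, Xing, and Yuan~\cite{NXY} asked whether such sets can beat the GV rate. Here no walk through the code is needed, and we obtain an exact equivalence for every alphabet.

\begin{theorem}\label{thm:cyclic}
Let $q\ge2$ and $0<\delta<\theta$. The following are equivalent.
\begin{enumerate}
\item $R_q(\delta)>G_q(\delta)$.
\item For some $R>G_q(\delta)$ and infinitely many $k$, there is a cyclic code of length $k$, rate at least $R$, and distance above $\delta k$, in which every codeword has $k$ distinct rotations.
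\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The second statement clearly implies the first. Assume the first, and take $\Sigma=\Z_q$. By~\eqref{eq:chord}, we can choose a small $\zeta>0$ and a rate $R$ with
\[
G_q(\delta)<R<\min\{R_q(\delta)-\zeta,\ (1-\zeta)G_q(\delta')\}.
\]
By the prime number theorem, shortening a code to the nearest smaller prime length costs $o(1)$ in rate. So for infinitely many primes $k$ there is a code $\Cc$ of length $k$, size $\lceil q^{Rk}\rceil$, and distance at least $d=\lfloor\delta k\rfloor+1$, whose words all share their last $s=\lfloor\zeta k\rfloor$ symbols. Choose $\delta_1$ and $\eta$ as in the proof of Theorem~\ref{thm:main}. By~\eqref{eq:nbhd}, the words within distance less than $d$ of $\Cc$ have density $\beta=\ee^{-\Omega(k)}$.

Let $\sigma$ denote rotation, and draw $v\in\Sigma^k$ uniformly. Since $k$ is prime, for $0<j<k$ the word $\sigma^jv-v$ is uniform among the words with zero sum, which have density $1/q$. For a fixed $c\in\Cc$, the probability that some $\sigma^j(c+v)$ with $0<j<k$ is within distance less than $d$ of $\Cc+v$ is therefore at most $kq\beta$. Fix $v$ so that this happens for at most half of the codewords, and discard them. The rotations of the remaining words $c+v$ form a code with the required properties and at least $k|\Cc|/2$ words.
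\end{IEEEproof}

\section{Future Research}

Whether $C_q(\delta)=R_q(\delta)$ remains open. A weaker question is whether $R_q(\delta)>G_q(\delta)$ always implies $C_q(\delta)>G_q(\delta)$, as it does for cyclic codes. Our proof of Theorem~\ref{thm:main} relies on~\eqref{eq:zeros}, which we cannot deduce from the minimum distance alone.

There are also two quantitative questions. Can the loss in Corollary~\ref{cor:binary} be reduced to $O(p)$, as Theorem~\ref{thm:linear} achieves for linear codes? And as $q\to\infty$, does the gap between $C_q(\delta)$ and the Singleton bound tend to zero bits per symbol, as it does for codes over square alphabets? A negative answer to the latter would separate point-to-point phase detection from channel coding.

\end{document}
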